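\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\wt}{\widetilde}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\jp}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz property of Dirac operators with singular potentials]{A short proof of the Riesz property for Dirac operators with singular potentials}
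\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{34L40, 34L10, 81Q12}
\keywords{Dirac operator, distributional potential, Riesz basis, similarity of projections}

\begin{abstract}
Mityagin and Siegl showed that the eigensystem of a one-dimensional Dirac operator with Dirichlet boundary conditions generates a Riesz basis whenever the Fourier coefficients of the potential decay like a power. We give a short proof of their theorem. All the estimates come from one elementary inequality. The ranks, the completeness and the Riesz property of the spectral projections are read off together from one operator close to the identity. The argument extends to Fourier coefficients in $\ell^r$ with any $r<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

In $\cH = L^2(0,\pi)\oplus L^2(0,\pi)$, consider the free Dirac operator
\begin{equation}\label{A.def}
\begin{aligned}
A &= \ii \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} \frac{\dd}{\dd x},
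\\
\Dom(A) &= \{ f \in H^1(0,\pi)\oplus H^1(0,\pi) \,:\, f_1(0)=f_2(0),\ f_1(\pi)=f_2(\pi)\}.
\end{aligned}
\end{equation}
With $e_j(x) = \pi^{-1/2}e^{\ii jx}$, the vectors $\psi_j = 2^{-1/2}(e_{-j},e_j)$, $j\in\Z$, form an orthonormal basis of $\cH$ and $A\psi_j = j\psi_j$. We write $\cE$ for the set of their finite linear combinations.

This note concerns $T=A+V$, where
\begin{equation}\label{V.def}
V = \begin{pmatrix} 0 & v \\ w & 0 \end{pmatrix}, \qquad
v = \sum_{l\in 2\Z} v_l e_l, \qquad w = \sum_{l \in 2\Z} w_l e_l,
\end{equation}
and, for some $\alpha>0$,
\begin{equation}\label{v.w.cond}
|v_l| + |w_l| = \BigO(|l|^{-\alpha}), \qquad |l|\to\infty.
\end{equation}
The Riesz basis property is known for $L^2$-potentials \cite{DM10} and for $L^1$-potentials \cite{SS14,LM16}. For $\alpha\le 1/2$, however, \eqref{v.w.cond} admits distributions that are not even measures. This class was treated by Mityagin and Siegl \cite{MS26a}, and our aim is to simplify their proof.

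Following \cite{MS26a}, we understand $V$ as the sesquilinear form on $\cE$ given by
\begin{equation}\label{V.form}
(V\psi_j,\psi_k) = t(j+k), \qquad t(m) := \frac{\wt v_{-m} + \wt w_m}{2\sqrt\pi},
\end{equation}
where $\wt v_m = v_m$ for even $m$, $\wt v_m = \frac{2\ii}{\pi}\sum_{l\in2\Z} v_l/(m-l)$ for odd $m$, and $\wt w_m$ is defined in the same way. Put $\jp z := 1+|z|$ for $z\in\C$. The only property of $t$ that we need is the resulting bound
\begin{equation}\label{t.conv}
|t(m)| \le C \sum_{l\in 2\Z} \frac{|v_{-l}|+|w_l|}{\jp{m-l}}, \qquad m\in\Z.
\end{equation}

The spectrum of $T$ will be enclosed in the sets
\[
\Sigma_0(N,h) := \{ z \,:\, |\Re z|\le N+\tfrac12,\ |\Im z|\le h\}, \qquad
\Pi_n := \{ z \,:\, |z-n|<\tfrac12\}, \quad n\in\Z.
\]
The orthogonal projection onto $\C\psi_n$ is denoted by $P_n^0$. The following statement is \cite[Thm.~1.2]{MS26a}.

\begin{theorem}\label{thm:main}
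Assume \eqref{A.def}--\eqref{v.w.cond} and let $T=A+V$ be the form sum described in Subsection~\ref{ssec:T}. There are $N_0\in\N$ and $h_0>0$ such that, with $\Sigma_0 = \Sigma_0(N_0,h_0)$, the following holds.
\begin{enumerate}[\upshape (i)]
\item The resolvent of $T$ is compact and
\[
\sigma(T) = \sigma_{\rm p}(T) \subset \Sigma_0 \cup \bigcup_{|n|>N_0}\Pi_n .
\]
\item The Riesz projections
\[
S_0 := \frac1{2\pi\ii}\int_{\partial\Sigma_0}(z-T)^{-1}\dd z, \qquad
P_n := \frac1{2\pi\ii}\int_{\partial\Pi_n}(z-T)^{-1}\dd z, \quad |n|>N_0,
\]
are well defined and disjoint, $\Rank S_0 = 2N_0+1$ and $\Rank P_n = 1$.
\item The system $\{S_0\}\cup\{P_n\}_{|n|>N_0}$ is complete.
\item This system has the Riesz property: for a bounded and boundedly invertible $U$,
\[
S_0 = U S_0^0 U^{-1}, \qquad P_n = U P_n^0 U^{-1}, \quad |n|>N_0,
\]
where $S_0^0 := \sum_{|n|\le N_0}P_n^0$. In particular, $\cH$ has a Riesz basis of root vectors of $T$.
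\end{enumerate}
\end{theorem}

In \cite{MS26a}, the resolvent of $T$ is controlled by a double sum. That sum is split into several regions and estimated separately for large $|\Re z|$ and for large $|\Im z|$. Claims (ii)--(iv) then rest on three different tools: the stability of ranks under perturbation, a completeness theorem for operators with resolvent in a Schatten class, and a criterion for the Riesz property of a complete system.

We change both parts. First, the double sum is an iterated convolution. Two applications of a one-variable bound show that it decays in all directions at once. Second, because of this decay, the boundary of a large square $\Sigma_0$ can be handled in the same estimate as the circles $\partial\Pi_n$. This gives $\|U-I\|<1$ for
\[
U = S_0S_0^0 + \sum_{|n|>N_0}P_nP_n^0,
\]
and (ii)--(iv) follow with none of the three tools. Apart from the Neumann series and the basic properties of Riesz projections, the proof is self-contained.

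Several ingredients are borrowed. The factorization of the resolvent, the Hilbert--Schmidt bound for its middle factor and the way of summing over the circles are those of \cite{MS26a}. The convolution bound \eqref{conv} is a rough variant, with complex centres, of \cite[Lemma~2]{MS16}. Intertwining operators like $U$ are classical; see Kato \cite{Kat67}, and \cite{AM12,MS16} for applications of his criterion to Riesz bases. In that criterion the rank of the exceptional projection has to be known beforehand, whereas here it is a consequence. Integrals over growing squares are used in \cite{MS26b}, following \cite{MoS17}, in a separate proof of completeness.

It is suggested in \cite{MS26a} that \eqref{v.w.cond} could be relaxed to a summability condition at the price of longer estimates. Section~\ref{sec:lr}, which is not needed for Theorem~\ref{thm:main}, confirms this in a few lines.

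\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may assume that $\alpha\le1$. Constants $C$ may depend on $v$, $w$ and on the exponents involved, but on nothing else. We work in
\[
\Omega := \{z\in\C \,:\, \dist(z,\Z)\ge \tfrac12\},
\]
where $\jp{z-j}\le 3|z-j|$ for all $j\in\Z$. For $z\in\Omega$, define $K = K(z)$ and $B=B(z)$ by
\[
K\psi_j = (z-j)^{-\frac12}\psi_j, \qquad
\langle B\psi_j,\psi_k\rangle = \frac{t(j+k)}{(z-j)^{\frac12}(z-k)^{\frac12}},
\]
with the principal value of the square root. The operator $K$ is compact. The operator $B$ is bounded whenever its Hilbert--Schmidt norm is finite, and
\begin{equation}\label{HS}
\|B(z)\|^2 \le \|B(z)\|_{\rm HS}^2 \le 9\sum_{j,k\in\Z}\frac{|t(j+k)|^2}{\jp{z-j}\jp{z-k}}.
\end{equation}

\subsection{Estimates of $\|B(z)\|$}

Everything in this subsection is derived from the following inequality.

\begin{lemma}\label{lem:conv}
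Let $0<\theta<s\le1$ and $q := 1+s-\theta>1$. Then
\begin{equation}\label{xy}
\frac1{x^s y} \le \frac{1}{\max\{x,y\}^{\theta}}\left(\frac1{x^q}+\frac1{y^q}\right), \qquad x,y>0,
\end{equation}
and consequently
\begin{equation}\label{conv}
\sum_{j\in\Z}\frac1{\jp{a-j}^s\jp{b-j}} \le \frac{C}{\jp{a-b}^\theta}, \qquad a,b\in\C.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\max\{x,y\}$ and $\mu=\min\{x,y\}$. Then $x^sy = (M\mu)^s y^{1-s}\ge M^s\mu \ge M^\theta\mu^q$, which gives \eqref{xy}. For $x=\jp{a-j}$ and $y=\jp{b-j}$ we have $2M\ge\jp{a-b}$. Summing over $j$ gives \eqref{conv}, because $\sum_j\jp{a-j}^{-q}$ is bounded uniformly in $a\in\C$.
\end{proof}

For $N\in\N$, we collect the boundary of a square and all the circles outside it in one set,
\[
\Gamma_N := \partial\Sigma_0(N,N+\tfrac12)\cup\bigcup_{|n|>N}\partial\Pi_n \ \subset\ \{z\in\Omega \,:\, |z|>N\}.
\]
For each $q>1$,
\begin{equation}\label{Gamma.int}
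\int_{\Gamma_N}\frac{|\dd z|}{\jp{z-a}^q}\le C, \qquad a\in\C,\ N\in\N.
\end{equation}
Indeed, a side of the square contributes at most $\int_\R\jp x^{-q}\dd x$, and the circle $\partial\Pi_n$ at most $2^q\pi\jp{n-a}^{-q}$.

\begin{lemma}\label{lem:B}
The operator $B(z)$ is bounded for all $z\in\Omega$, and
\begin{equation}\label{key}
\lim_{z\in\Omega,\ |z|\to\infty}\|B(z)\| = 0, \qquad
\eta_N := \sup_{k\in\Z}\int_{\Gamma_N}\frac{\|B(z)\|}{|z-k|}\,|\dd z| \to 0, \quad N\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
We always apply Lemma~\ref{lem:conv} with $\theta=s/2$. By \eqref{v.w.cond}, \eqref{t.conv} and \eqref{conv}, we have $|t(m)|\le C\jp m^{-\alpha/2}$. Insert this in \eqref{HS} and use \eqref{conv} twice, first with $(a,b)=(-j,z)$ and then with $(a,b)=(-z,z)$:
\[
\|B(z)\|^2
\le C\sum_j\frac1{\jp{z-j}}\sum_k\frac1{\jp{j+k}^{\alpha}\jp{z-k}}
\le C\sum_j\frac1{\jp{z+j}^{\alpha/2}\jp{z-j}}
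\le \frac{C}{\jp{2z}^{\alpha/4}}.
\]
Thus $\|B(z)\|\le C\jp z^{-\delta}$ on $\Omega$, where $\delta=\alpha/8$. Since $\jp z>N$ on $\Gamma_N$, \eqref{xy} and \eqref{Gamma.int} give
\[
\int_{\Gamma_N}\frac{|\dd z|}{\jp z^\delta\jp{z-k}}
\le \frac1{N^{\delta/2}}\int_{\Gamma_N}\left(\frac1{\jp z^{1+\delta/2}}+\frac1{\jp{z-k}^{1+\delta/2}}\right)|\dd z|
\le \frac C{N^{\delta/2}}
\]
for all $k\in\Z$. Hence $\eta_N\le CN^{-\delta/2}$.
\end{proof}

From now on, the potential enters only through Lemma~\ref{lem:B}.

\subsection{Definition of $T$ and spectral localization}\label{ssec:T}

Let $\cH_+\subset\cH\subset\cH_-$ be the completions of $\cE$ in the norms $(\sum_j\jp j^{\pm1}|\langle f,\psi_j\rangle|^2)^{1/2}$. Then $A$ extends to a bounded map $\cH_+\to\cH_-$. For $z\in\Omega$, the diagonal operator $K$ acts as an isomorphism $\cH_-\to\cH$ and $\cH\to\cH_+$. The bounded map $K^{-1}BK^{-1}:\cH_+\to\cH_-$ has the matrix \eqref{V.form}. It is therefore independent of $z$, and we denote it by $V$. The form sum $T$ is the restriction of $A+V$ to
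\[
\Dom(T) := \{f\in\cH_+ \,:\, (A+V)f\in\cH\}.
\]
As maps from $\cH_+$ to $\cH_-$, we have $z-A-V = K^{-1}(I-B)K^{-1}$. If $\|B(z)\|<1$, this is a bijection. Hence $z-T$ maps $\Dom(T)$ bijectively onto $\cH$, and
\begin{equation}\label{res}
(z-T)^{-1} = K(I-B)^{-1}K .
\end{equation}
By \eqref{key}, this applies to all large $z\in\Omega$. The right-hand side of \eqref{res} is compact in $\cH$ and has dense range. So $T$ is closed and densely defined, its resolvent is compact, and $\sigma(T)=\sigma_{\rm p}(T)$. The operator in \cite[Sec.~2.2]{MS26a} has the same resolvent \eqref{res}, so it coincides with $T$.

Using \eqref{key}, fix $N_0$ so that
\begin{equation}\label{N0}
\eta_{N_0}\le1 \qquad\text{and}\qquad \|B(z)\|\le\tfrac12 \quad\text{for } z\in\Omega,\ |z|>N_0,
\end{equation}
and set $h_0 := N_0+\frac12$, $\Gamma:=\Gamma_{N_0}$. A point lying neither in the interior of $\Sigma_0$ nor in a disc $\Pi_n$ with $|n|>N_0$ belongs to $\Omega$ and has modulus greater than $N_0$. It is therefore in $\rho(T)$. This proves (i) and shows that $\Gamma\subset\rho(T)$. The contours $\partial\Sigma_0$ and $\partial\Pi_n$, $|n|>N_0$, enclose mutually disjoint finite sets of eigenvalues. Hence the projections in (ii) are well defined and disjoint, see \cite[Sec.~III.6]{Kat66}.

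\subsection{Ranks, completeness and Riesz property}\label{ssec:RB}

To treat all projections alike, let $n$ run over $\{0\}\cup\{n\in\Z : |n|>N_0\}$ and put
\[
(\gamma_0,Q_0,Q_0^0) := (\partial\Sigma_0,S_0,S_0^0), \qquad
(\gamma_n,Q_n,Q_n^0) := (\partial\Pi_n,P_n,P_n^0), \quad |n|>N_0.
\]
Thus $Q_n^0$ is the Riesz projection of $A$ for $\gamma_n$. Define
\[
Uf := \sum_n Q_nQ_n^0f, \qquad f\in\cE;
\]
the sum is finite. We claim that $\|U-I\|\le1/\pi$.

Since $K^2=(z-A)^{-1}$, \eqref{res} gives $(z-T)^{-1}-(z-A)^{-1} = KB(I-B)^{-1}K$ on $\Gamma$. As $f=\sum_nQ_n^0f$, we obtain for $f\in\cE$ and $g\in\cH$
\[
\langle (U-I)f,g\rangle = \sum_n\langle (Q_n-Q_n^0)Q_n^0f,g\rangle
= \frac1{2\pi\ii}\sum_n\int_{\gamma_n}\langle B(I-B)^{-1}KQ_n^0f,K^*g\rangle\,\dd z.
\]
Here $\|B(I-B)^{-1}\|\le2\|B\|$ by \eqref{N0}. Moreover, $\|KQ_n^0f\|\le\|Kf\|$ and $\|K^*g\|=\|Kg\|$, because $K$ and $Q_n^0$ are diagonal in the basis $\{\psi_k\}$. For any $u\in\cH$, the definition of $\eta_{N_0}$ and \eqref{N0} yield
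\[
\int_\Gamma\|B\|\,\|Ku\|^2\,|\dd z|
= \sum_{k\in\Z}|\langle u,\psi_k\rangle|^2\int_\Gamma\frac{\|B(z)\|}{|z-k|}\,|\dd z| \le \|u\|^2 .
\]
Hence, by the Cauchy--Schwarz inequality,
\[
|\langle (U-I)f,g\rangle| \le \frac1\pi\int_\Gamma\|B\|\,\|Kf\|\,\|Kg\|\,|\dd z| \le \frac1\pi\|f\|\,\|g\|,
\]
as claimed. So $U$ extends to a bounded operator on $\cH$ with a bounded inverse.

Both families $\{Q_n\}$ and $\{Q_n^0\}$ are disjoint. Therefore $Q_nU = Q_nQ_n^0 = UQ_n^0$ on $\cE$, and by continuity on $\cH$. This means that
\[
Q_n = UQ_n^0U^{-1} \qquad\text{for all } n,
\]
which is the Riesz property in (iv). It implies $\Rank Q_n=\Rank Q_n^0$, which completes (ii). It also implies $\sum_nQ_nf = U\sum_nQ_n^0U^{-1}f = f$ for every $f\in\cH$, which is (iii).

Finally, $\{U\psi_j\}_{j\in\Z}$ is a Riesz basis. For $|j|>N_0$, the vector $U\psi_j$ spans $\Ran P_j$, so it is an eigenvector of $T$. The other $2N_0+1$ vectors span $\Ran S_0$ and can be exchanged for a Jordan basis of $T$ in this subspace. \qed

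\section{Coefficients without power decay}\label{sec:lr}

\begin{theorem}\label{thm:lr}
Theorem~\ref{thm:main} remains true if \eqref{v.w.cond} is replaced by the assumption that $\{v_l\},\{w_l\}\in\ell^r(2\Z)$ for some $r\in[1,\infty)$.
\end{theorem}

\begin{proof}
Only Lemma~\ref{lem:B} has to be proved again. The sequence $\{\jp m^{-1}\}$ lies in $\ell^q(\Z)$ for every $q>1$. So \eqref{t.conv} and Young's convolution inequality give $t\in\ell^{2p}(\Z)$ for some $p\in(1,\infty)$. Let $c_m:=|t(m)|^{2p}$, so that $\sum_mc_m<\infty$.

Substitute $k=m-j$ in \eqref{HS} and apply \eqref{conv} with $s=1$, $\theta=1-\frac1{2p}$ and $(a,b)=(z,m-z)$. For $z\in\Omega$, this gives
\[
\|B(z)\|^2 \le C\sum_m\frac{c_m^{1/p}}{\jp{2z-m}^{1-\frac1{2p}}}
= C\sum_m\left(\frac{c_m}{\jp{2z-m}^2}\right)^{\frac1{8p}}\cdot c_m^{\frac7{8p}}\cdot\frac1{\jp{2z-m}^{1-\frac3{4p}}}.
\]
Use H\"older's inequality with the exponents $8p$, $8p/7$ and $p'=p/(p-1)$. Since $(1-\frac3{4p})p'>1$, the last factor has an $\ell^{p'}$-norm bounded uniformly in $z$. Hence
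\[
\|B(z)\|^{16p}\le C\sum_m\frac{c_m}{\jp{2z-m}^2}, \qquad z\in\Omega.
\]
So $B(z)$ is bounded, and the first limit in \eqref{key} holds by dominated convergence. Moreover, \eqref{Gamma.int} with $a=m/2$ shows that $\int_{\Gamma_N}\|B\|^{16p}|\dd z|\le C$ for all $N$. Let $\kappa=16p+1$. H\"older's inequality and \eqref{Gamma.int} with $q=\kappa/(\kappa-1)$ now yield
\[
\eta_N^\kappa \le C\int_{\Gamma_N}\|B(z)\|^\kappa\,|\dd z| \le C\sup_{z\in\Gamma_N}\|B(z)\|\to0, \qquad N\to\infty. \qedhere
\]
\end{proof}

\end{document}
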